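\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cP}{\mathcal P}

\title{A Characterization of All Dependence Measures Yielding PSD Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Which measures of dependence $D$ make the matrix $[D(X_i;X_j)]$ positive semidefinite for every finite family of random variables? The answer is known for $f$-mutual informations. We give it for every function of the joint law on finite alphabets, with no regularity assumption. Each such $D$ is a sum, over the common functions of $X$ and $Y$, of expected inner products between features of i.i.d.\ replicas. The continuous measures are those with a single term, and this remains true on Polish spaces. Under the data processing inequality the representation becomes explicit: $D$ is a unique series of bipartite multigraph densities with PSD coefficient matrices, plus a remainder that vanishes when the G\'acs--K\"orner common information is zero. Three rigidity theorems follow. Up to affine changes, $\chi^2$-information is the only data-processing kernel whose self-information grows less than quadratically with the alphabet. The additive information measures whose exponentials are kernels are exactly the nonnegative integer combinations of scaled R\'enyi informations of integer order. No nontrivial function of Shannon mutual information is a kernel, even for one fixed marginal, except on fair bits.
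\end{abstract}

\section{Introduction}

Which measures of dependence are kernels? Let $D(X;Y)$ be a real number determined by the joint law of $X$ and $Y$. Call $D$ a \emph{kernel} if the matrix $[D(X_i;X_j)]$ is symmetric and positive semidefinite (PSD) for every finite family $X_1,\dots,X_n$. This is the property that allows $D$ to replace covariance in spectral methods. Spearman's $\rho$ and Kendall's $\tau$ have it \cite{HK,MNS}, and so does the Hilbert--Schmidt independence criterion (HSIC) \cite{HSIC}. Jakobsen showed that Shannon mutual information does not \cite{Jak}. Robertson \cite{Rob} then settled the question for $f$-mutual informations with convex $f$, $f(1)=0$ and $f(0)<\infty$. Such a measure is a kernel exactly when, up to a multiple of $t-1$, its generator is $\sum_{m\ge2}a_m(t-1)^m$ with all $a_m\ge0$.

Many standard measures lie outside that class, among them normalized mutual information, maximal correlation, common information and rank statistics. The result also leaves open whether a different formula could keep the good properties of Shannon information and still be a kernel. We answer these questions by determining all kernels.

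There are two evident ways to build one. The first is to draw i.i.d.\ replicas of the pair $(X,Y)$, compute one feature vector from the replicas of $X$ and another from those of $Y$, and take the expected inner product. The second is to test whether a function of $X$ equals a function of $Y$ almost surely. Our main theorem says that these two constructions generate everything. We do not assume continuity, measurability, invariance under relabeling, or any particular functional form.

The statement is an analogue for couplings of Schoenberg's theorem on positive definite functions of an inner product \cite{Sch42}, and we use finite differences in the manner of Christensen and Ressel \cite{CR}. Replica embeddings and replica forcing come from \cite{Rob}. The continuous case is closely related to Neretin's description of the unitary representations of the group of measure-preserving transformations \cite{Ner}. Our proof does not use that theory, and it also covers discontinuous kernels. The fact that invariant multilinear forms are indexed by partitions or multigraphs appears in work on Chentsov's theorem \cite{SAJL} and on graphon calculus \cite{DGKR}. Those works assume smoothness or multilinearity, which here must be derived from positivity. Kong \cite{Kong} studies a different rigidity problem, for polynomial dependence measures that satisfy data processing.

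\section{Main Results}

Random variables are finite-valued unless stated otherwise. We write $p,q$ for the laws of $X,Y$, and $A_p,A_q$ for their supports. The joint law $P$ lies in the set $\Pi(p,q)$ of couplings. A \emph{dependence measure} is any real function $D(X;Y)=D(P)$ of the joint law. It is \emph{continuous} if it is continuous on each $\Pi(p,q)$. Let $(X^{(l)},Y^{(l)})_{l\ge1}$ be i.i.d.\ copies of $(X,Y)$, and put $\bX=(X^{(l)})_l$ and $\bY=(Y^{(l)})_l$.

\begin{theorem}[All kernels]\label{thm:main}
For a dependence measure $D$, the following are equivalent.
\begin{enumerate}
\item $D$ is a kernel.
\item There are a real Hilbert space $\mathcal H$ and, for each law $p$, each $r\ge1$ and each surjection $g:A_p\to[r]$, a feature map $\Phi_{p,g}\in L^2(p^{\mathbb N};\mathcal H)$, such that
\begin{equation}\label{eq:main}
D(X;Y)=\sum_{g(X)=h(Y)}\E\big\langle\Phi_{p,g}(\bX),\Phi_{q,h}(\bY)\big\rangle .
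\end{equation}
The finite sum runs over all $r$ and all pairs of surjections $g,h$ onto $[r]$ with $g(X)=h(Y)$ almost surely.
\end{enumerate}
Moreover, $D$ is a continuous kernel if and only if there are $\Phi_p\in L^2(p^{\mathbb N};\mathcal H)$ with
\begin{equation}\label{eq:cont}
D(X;Y)=\E\big\langle\Phi_p(\bX),\Phi_q(\bY)\big\rangle .
\end{equation}
This last equivalence also holds for variables in Polish spaces, with the weak topology on $\Pi(p,q)$. All statements remain true if $D$ is defined only for marginals in a prescribed set.
\end{theorem}

An \emph{information measure} is a dependence measure that satisfies the data processing inequality: its value does not increase when $X$ or $Y$ is passed through a channel with any finite output alphabet. For such measures the features can be written down.

Let $W(x,y)=P(x,y)/(p(x)q(y))$. Let $\cP_m$ be the set of partitions of $[m]$ with no singleton block, and let $\pi(l)$ be the block of $\pi$ containing $l$. For $\pi,\sigma\in\cP_m$, define
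\begin{equation}\label{eq:t}
t_{\pi,\sigma}(X;Y)=\E\prod_{l=1}^m\big(W(x_{\pi(l)},y_{\sigma(l)})-1\big),
\end{equation}
where the $x_B\sim p$ ($B\in\pi$) and $y_B\sim q$ ($B\in\sigma$) are all independent. This is the density in $W-1$ of the bipartite multigraph whose vertex classes are $\pi$ and $\sigma$ and whose $l$-th edge joins $\pi(l)$ to $\sigma(l)$. For $m=0$ we get the constant $1$, for $m=1$ nothing, and for $m=2$ the information $\chi^2(X;Y)=\E_{p\otimes q}(W-1)^2$. A matrix indexed by $\cP_m$ is \emph{invariant} if it is unchanged when a permutation of $[m]$ acts on both indices.

The \emph{support graph} of $P$ is the bipartite graph on $A_p\sqcup A_q$ with an edge wherever $P(x,y)>0$. We call $P$ \emph{connected} if this graph is connected. Equivalently, $X$ and $Y$ have zero G\'acs--K\"orner common information \cite{GK}.

\begin{theorem}[All information kernels]\label{thm:info}
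An information measure $D$ is a kernel if and only if
\begin{equation}\label{eq:series}
D=\sum_{m\ge0}\ \sum_{\pi,\sigma\in\cP_m}C_m(\pi,\sigma)\,t_{\pi,\sigma}\;+\;R,
\end{equation}
where each $C_m$ is an invariant PSD matrix, the series in $m$ converges at every coupling, and $R$ is a kernel that vanishes on connected couplings. The $C_m$ and $R$ are unique, and $R=0$ if and only if $D$ is continuous.

Moreover, any finite list $C_0,\dots,C_M$ of invariant PSD matrices with $C_2>0$ is the initial segment of the expansion of some continuous information kernel.
\end{theorem}

The kernels of \cite{Rob} are those in which $R=0$ and each $C_m$ is supported on the one-block partition. The last sentence of the theorem shows that data processing does not exclude any multigraph.

Three rigidity results follow. Write $X^n$ for a block of $n$ independent copies of $X$. Call a measure \emph{additive} if its value at $((X,X');(Y,Y'))$ is the sum of its values at $(X;Y)$ and $(X';Y')$ whenever these two pairs are independent.

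\begin{corollary}[Uniqueness of $\chi^2$]\label{cor:chi}
Let $D$ be an information kernel. Suppose that $D(X^n;X^n)=o(k^{2n})$ as $n\to\infty$ for every $X$ with $k\ge2$ values. Then $D=a+b\chi^2$ with $a,b\ge0$. In particular, the only additive information kernel is zero.
\end{corollary}

Since $\chi^2(X;X)=k-1$, the kernel $(\chi^2)^2$ shows that the growth condition is sharp.

\begin{corollary}[Integer R\'enyi orders]\label{cor:renyi}
Let $J$ be an additive information measure. Then $e^J$ is a kernel if and only if
\[
J=\sum_{m\ge2}n_m\log\E_{p\otimes q}W^m
\]
for nonnegative integers $n_m$, finitely many of them nonzero.
\end{corollary}

Here $\log\E_{p\otimes q}W^m$ is $m-1$ times the R\'enyi divergence of order $m$ between $P$ and $p\otimes q$.

\begin{corollary}[Shannon information cannot be repaired]\label{cor:shannon}
Fix a law $p$ that is neither a point mass nor uniform on two points. Let $\Psi:[0,H(p)]\to\mathbb R$ be any function. If $\Psi(I(X;Y))$ is a kernel on variables of law $p$, then $\Psi$ is constant on $[0,H(p))$.
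\end{corollary}

\subsection{Proof overview}

We switch independent portions of a latent variable on and off. This turns positivity of $D$ into positivity of all finite differences of its quadratic forms, along mixtures of couplings that start at independence. Bernstein's theorem then expands $D$ into homogeneous polynomial kernels, and polarization writes the term of degree $m$ with $m$ replicas.

The remainder is a kernel that vanishes on connected couplings. We apply the expansion again, conditionally on a common function with two values, then three, and so on. An orthogonality argument shows that each subtraction leaves a kernel. This proves Theorem~\ref{thm:main}.

Under data processing, each polynomial is invariant under splitting of symbols, which forces the form \eqref{eq:series}. Corollaries~\ref{cor:chi} and~\ref{cor:renyi} follow from the growth of its terms on the diagonal. Corollary~\ref{cor:shannon} follows from analyticity.

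\section{Preliminaries}

It is convenient to let each law carry an arbitrary tag. A tagged law is called a \emph{type} and is still denoted by $p$. We prove Theorem~\ref{thm:main} for measures defined on the couplings of any given set of types.

Put
\[
P_z=(1-z)\,p\otimes q+zP,
\]
and let $V_p$ be the space of vectors on $A_p$ with sum zero. The \emph{components} of $P$ are those of its support graph. We have $g(X)=h(Y)$ almost surely exactly when $g$ and $h$ together label the vertices in a way that is constant on components.

\begin{definition}[Channels]
Let $U$ be a finite random variable. A \emph{channel of type $p$} is a conditional law $\kappa(\cdot\mid U)$ with average $p$. For two channels from $U$, put
\[
\kappa\cdot\lambda=\E\big[\kappa(\cdot\mid U)\otimes\lambda(\cdot\mid U)\big].
\]
A function $X$ of $U$ defines the deterministic channel $\delta_X$.
\end{definition}

\begin{lemma}[Replica forcing, after \cite{Rob}]\label{lem:force}
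If $D$ is a kernel and $\kappa_1,\dots,\kappa_n$ are channels from $U$, then $[D(\kappa_i\cdot\kappa_j)]\succeq0$. In particular, $D(\kappa\cdot\lambda)^2\le D(\kappa\cdot\kappa)D(\lambda\cdot\lambda)$.
\end{lemma}

\begin{proof}
Pass $U$ through each $\kappa_i$ a total of $N$ times, all independently, and give each output of $\kappa_i$ the weight $c_i/N$. The quadratic form of $D$ on these outputs is $\sum_{i,j}c_ic_jD(\kappa_i\cdot\kappa_j)+O(1/N)$. Let $N\to\infty$.
\end{proof}

\begin{lemma}[Propagation of zeros]\label{lem:zeros}
Suppose a kernel $R$ vanishes on every coupling that has at most $r$ components, all of them complete bipartite. Then $R$ vanishes on every coupling with at most $r$ components.
\end{lemma}

\begin{proof}
Suppose $R(P)\ne0$. Take $U=X$, and let $\lambda$ be the conditional law of $Y$, so that $P=\delta_X\cdot\lambda$. By Lemma~\ref{lem:force}, $R(\lambda\cdot\lambda)\ne0$. The coupling $\lambda\cdot\lambda$ charges $(y,y')$ exactly when $y$ and $y'$ have a common neighbor in the support graph of $P$. After $j$ repetitions we obtain a coupling, with nonzero value of $R$, that charges $(y,y')$ exactly when their distance in the original graph is at most $2^j$. For large $j$ its components are complete, and there are as many of them as $P$ has. Hence $P$ has more than $r$ components.
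\end{proof}

Let $\Sigma_d=\{t\in[0,\infty)^d:|t|\le1\}$, where $|t|=\sum_st_s$, and let $\Delta_h\psi(t)=\psi(t+h)-\psi(t)$. The following form of Bernstein's theorem is classical. A proof is in Appendix~\ref{app:bern}.

\begin{lemma}[Absolute monotonicity]\label{lem:bern}
Let $\psi:\Sigma_d\to\mathbb R$ be bounded. Suppose $\Delta_{h_1}\cdots\Delta_{h_m}\psi(t)\ge0$ whenever $m\ge0$, the vectors $t,h_1,\dots,h_m$ are nonnegative, and their sum lies in $\Sigma_d$. Then there are $a_\alpha\ge0$ with $\sum_\alpha a_\alpha t^\alpha\le\psi(t)$ on $\Sigma_d$, and equality holds when $|t|<1$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Sufficiency}

Let $X_i$ have type $p_i$, and replicate the whole family jointly. Group the pairs $(i,g)$ according to the random variable $Z=g(X_i)$, up to almost sure equality. Then \eqref{eq:main} gives
\[
\sum_{i,j}c_ic_jD(X_i;X_j)=\sum_Z\E\Big\|\sum_{(i,g):\,g(X_i)=Z}c_i\Phi_{p_i,g}(\bX_i)\Big\|^2\ge0 .
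\]
The same computation with one term applies to \eqref{eq:cont}, on any spaces.

For continuity of \eqref{eq:cont}, approximate $\Phi_p$ and $\Phi_q$ in $L^2$ by bounded continuous functions of finitely many coordinates. The resulting functions of $P$ are weakly continuous. By Cauchy--Schwarz they converge to \eqref{eq:cont} uniformly on $\Pi(p,q)$.

\subsection{Necessity}

Let $D$ be a kernel. Steps 1--3 prove the following proposition.

\begin{proposition}[The regular part]\label{prop:reg}
There are kernels $D_0,D_1,\dots$ and $R$ with $D=\sum_mD_m+R$, the series converging absolutely, and with these properties.
\begin{enumerate}
\item On each $\Pi(p,q)$, $D_m$ is a homogeneous polynomial of degree $m$ in $P-p\otimes q$.
\item $D(P_z)=\sum_mz^mD_m(P)$ for $0\le z<1$.
\item $R$ vanishes on connected couplings.
\item $\sum_mD_m$ has the form \eqref{eq:cont}.
\end{enumerate}
\end{proposition}

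\textbf{Step 1: finite differences.}
Fix types $p_1,\dots,p_n$ and weights $c_1,\dots,c_n$. For each $s\in[d]$, fix a family $(X_1^s,\dots,X_n^s)$ of these types, and put $E_{ij}^s=P_{X_i^sX_j^s}-p_i\otimes p_j$. On $\Sigma_d$ define
\[
\psi(t)=\sum_{i,j}c_ic_j\,D\Big(p_i\otimes p_j+\sum_st_sE^s_{ij}\Big).
\]
This function is bounded, because $D(X;Y)^2\le D(X;X)D(Y;Y)$ and the right side depends only on the types.

Let $t,h_1,\dots,h_m$ be as in Lemma~\ref{lem:bern}, and put $h_0=t$. Draw an index $L$ equal to $(l,s)$ with probability $h_{l,s}$, for $0\le l\le m$ and $s\in[d]$. With the remaining probability $L$ takes a dummy value. If $L=(l,s)$, also draw the $s$-th family. Let $U$ record these draws.

For $S\subseteq[m]$, let the channel $\kappa_{i,S}$ output $X_i^s$ if $L=(l,s)$ with $l\in S\cup\{0\}$, and a fresh sample from $p_i$ otherwise. Then
\[
\kappa_{i,S}\cdot\kappa_{j,T}=p_i\otimes p_j+\sum_s\Big(t_s+\sum_{l\in S\cap T}h_{l,s}\Big)E_{ij}^s .
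\]
Lemma~\ref{lem:force}, with weights $(-1)^{|S|}c_i$, gives
\[
0\le\sum_{S,T\subseteq[m]}(-1)^{|S|+|T|}\psi\Big(t+\sum_{l\in S\cap T}h_l\Big)=\Delta_{h_1}\cdots\Delta_{h_m}\psi(t).
\]
Thus Lemma~\ref{lem:bern} applies to $\psi$.

\textbf{Step 2: the polynomial expansion.}
Take $n=2$ and subtract the functions $\psi$ for the weights $(1,1)$ and $(1,-1)$. For any $P^1,\dots,P^d\in\Pi(p,q)$, we obtain an absolutely convergent expansion
\begin{equation}\label{eq:multi}
D\Big(p\otimes q+\sum_st_s(P^s-p\otimes q)\Big)=\sum_\alpha a_\alpha t^\alpha,\qquad t\in\Sigma_d,\ |t|<1 .
\end{equation}
The case $d=1$ defines $D_m$ by property 2.

For $d=1$ and general $n$, the coefficients of $\psi$ are the quadratic forms of the $D_m$. They are nonnegative, and their sum is at most $\psi(1)$. So each $D_m$ is a kernel and $\sum_mD_m(X;X)\le D(X;X)$. Cauchy--Schwarz gives absolute convergence of $\sum_mD_m$ at every coupling, and $R=D-\sum_mD_m$ is a kernel.

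Uniqueness of coefficients gives $D_m(P_z)=z^mD_m(P)$, so $R(P_z)=0$ for $z<1$. Every strictly positive coupling has the form $P_z$ with $z<1$. Lemma~\ref{lem:zeros} with $r=1$ now gives property 3.

For property 1, choose $P^1,\dots,P^d$ to be the vertices of a full-dimensional simplex in $\Pi(p,q)$ with $p\otimes q$ in its relative interior. If $P$ has barycentric coordinates $\theta$, setting $t=z\theta$ in \eqref{eq:multi} gives $D_m(P)=\sum_{|\alpha|=m}a_\alpha\theta^\alpha$. So $D_m$ is a polynomial near $p\otimes q$. The identity $D_m(P_z)=z^mD_m(P)$ shows that this polynomial is homogeneous in $P-p\otimes q$ and agrees with $D_m$ on all of $\Pi(p,q)$.

\textbf{Step 3: replica features.}
Fix $m$. Let $Q_{p,q}$ be the symmetric $m$-linear form on $V_p\otimes V_q$ whose diagonal is this polynomial. For $w\in V_p^m$ and $w'\in V_q^m$, put
\begin{equation}\label{eq:b}
b(w;w')=Q_{p,q}(w_1\otimes w_1',\dots,w_m\otimes w_m').
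\end{equation}
We claim that $b$ is a PSD function on the disjoint union of the spaces $V_p^m$.

Fix finitely many tuples $w$, and let $U=(\eta_1,\dots,\eta_m)$ consist of independent fair signs. For $\epsilon\in\{\pm1\}^m$ and small $\delta>0$, the formula $\kappa_{w,\epsilon}=p+\delta\sum_l\epsilon_l\eta_lw_l$ defines a channel of type $p$. We have
\[
\kappa_{w,\epsilon}\cdot\kappa_{w',\epsilon'}=p\otimes q+\delta^2\sum_l\epsilon_l\epsilon_l'\,w_l\otimes w_l' .
\]
By polarization,
\[
4^{-m}\sum_{\epsilon,\epsilon'}\Big(\prod_l\epsilon_l\epsilon_l'\Big)D_m(\kappa_{w,\epsilon}\cdot\kappa_{w',\epsilon'})=m!\,\delta^{2m}\,b(w;w').
\]
Lemma~\ref{lem:force}, applied to $D_m$, proves the claim.

Hence there are maps $\phi_{m,p}$ from $A_p^m$ to a common Hilbert space with
\[
\langle\phi_{m,p}(x),\phi_{m,q}(y)\rangle=b\big((\delta_{x_l}-p)_l;(\delta_{y_l}-q)_l\big).
\]
Since $\E[(\delta_X-p)\otimes(\delta_Y-q)]=P-p\otimes q$, evaluating on the first $m$ replicas and taking expectations gives $D_m(X;Y)$. The direct sum $\Phi_p=\bigoplus_m\phi_{m,p}$ satisfies $\E\|\Phi_p\|^2=\sum_mD_m(X;X)<\infty$. This proves Proposition~\ref{prop:reg}.

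If $D$ is continuous, then $D(P)=\lim_{z\uparrow1}D(P_z)=\sum_mD_m(P)$. This proves \eqref{eq:cont} for finite alphabets.

\textbf{Step 4: conditioning on a common function.}
Suppose $g(X)=h(Y)$ almost surely, with $g,h$ onto $[r]$. Let $P_0^{g,h}$ be the coupling that makes $X$ and $Y$ conditionally independent given this common value. Put $P_z^{g,h}=(1-z)P_0^{g,h}+zP$. We claim that for every kernel $K$ there are feature maps with
\begin{equation}\label{eq:rel}
K^{g,h}(P):=\lim_{z\uparrow1}K(P_z^{g,h})=\E\big\langle\Phi_{p,g}(\bX),\Phi_{q,h}(\bY)\big\rangle .
\end{equation}
We also claim that $K^{g,h}(P)=K(P)$ if $P$ is positive on every block $g^{-1}(j)\times h^{-1}(j)$.

Fix the law $\gamma$ of the common value. To each $(p,g)$ for which $g(X)\sim\gamma$, attach the type $\hat p=\bigotimes_{j\le r}p(\cdot\mid g=j)$, tagged by $(p,g)$. For variables of these types, define
\[
\hat K(\hat X;\hat Y)=K(\hat X_J;\hat Y_J),
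\]
where $J\sim\gamma$ is independent of them. Using one $J$ for a whole family shows that $\hat K$ is a kernel.

Let $\hat P=\bigotimes_jP(\cdot\mid g=j)$. Then $\hat K(\hat P_z)=K(P_z^{g,h})$. By Proposition~\ref{prop:reg}, the limit in \eqref{eq:rel} exists and has the form \eqref{eq:cont} in replicas of $\hat P$. It equals $K(P)$ when $\hat P$ is positive.

These replicas can be read separately from $\bX$ and $\bY$. Let $\hat X_j^{(l)}$ be the $l$-th term of $\bX$ on which $g=j$, and define $\hat Y_j^{(l)}$ likewise using $h$. The two rules select the same positions, so the pairs $(\hat X^{(l)},\hat Y^{(l)})$ are i.i.d.\ with law $\hat P$. Taking the direct sum of the Hilbert spaces over $\gamma$ proves both claims.

\textbf{Step 5: removing common functions one size at a time.}
Put $R_0=D$, and define recursively
\[
R_r=R_{r-1}-F_r,\qquad F_r(P)=\frac1{r!}\sum_{g(X)=h(Y)}R_{r-1}^{g,h}(P),
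\]
where the sum is over surjections onto $[r]$. We prove by induction that $R_r$ is a kernel that vanishes on all couplings with at most $r$ components. The case $r=0$ holds by assumption. Write $K=R_{r-1}$.

Fix a family $X_1,\dots,X_n$ and weights $c_i$, and let $U=(X_1,\dots,X_n)$. Let $Z$ range over the partitions of the support of $U$ into $r$ blocks. Write $Z\preceq X_i$ if the block containing $U$ is a function of $X_i$. In that case, for $0\le z<1$, define the channel
\[
\kappa_{i,Z}=z\,\delta_{X_i}+(1-z)\Pr(X_i\in\cdot\mid Z).
\]

Let $\lambda$ be any channel from $U$. For a block $B$ of $Z$, let $N(B)$ be the set of outputs that $\lambda$ can produce when $U\in B$. In the support graph of $\kappa_{i,Z}\cdot\lambda$, each value that $X_i$ takes on $B$ is joined to all of $N(B)$. So this graph has fewer than $r$ components unless the $r$ sets $N(B)$ are disjoint.

For $\lambda=\delta_{X_j}$, disjointness means $Z\preceq X_j$. For $\lambda=\kappa_{j,Z'}$, it forces $Z'$ to refine $Z$, and hence $Z'=Z$. The induction hypothesis therefore gives
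\[
K(\kappa_{i,Z}\cdot\delta_{X_j})=0\ \text{ unless }Z\preceq X_j,
\qquad
K(\kappa_{i,Z}\cdot\kappa_{j,Z'})=0\ \text{ unless }Z=Z'.
\]

If $Z\preceq X_i$ and $Z\preceq X_j$, the $r!$ labelings of $Z$ give $r!$ pairs $(g,h)$ for $(X_i,X_j)$. They all define the same coupling $P_z^{g,h}$, which we denote by $P_{ij,z}^Z$. Directly from the definitions,
\[
\kappa_{i,Z}\cdot\delta_{X_j}=P^Z_{ij,z},\qquad \kappa_{i,Z}\cdot\kappa_{j,Z}=P^Z_{ij,z^2}.
\]
Apply Lemma~\ref{lem:force} with weight $c_i$ on $\delta_{X_i}$ and weight $-c_i$ on each $\kappa_{i,Z}$. This gives
\[
0\le\sum_{i,j}c_ic_j\Big[K(X_i;X_j)-\sum_{Z\preceq X_i,\ Z\preceq X_j}\big(2K(P^Z_{ij,z})-K(P^Z_{ij,z^2})\big)\Big].
\]
As $z\uparrow1$, the bracket tends to $R_r(X_i;X_j)$. So $R_r$ is a kernel.

If $P$ has fewer than $r$ components, then $K(P)=F_r(P)=0$. If it has exactly $r$ components and all are complete, then $F_r(P)=K(P)$ by Step 4. Lemma~\ref{lem:zeros} completes the induction.

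It follows that $D=\sum_rF_r$, with finitely many nonzero terms at each coupling. Divide the features in \eqref{eq:rel} by $\sqrt{r!}$ and take the direct sum over $r$. This is \eqref{eq:main}.

\textbf{Step 6: Polish spaces.}
Let $D$ be a weakly continuous kernel. For each $p$ and $n$, partition the space, up to a null set, into finitely many Borel cells of positive mass. Arrange that all cells have diameter at most $1/n$, except possibly one of mass at most $1/n$. Let $X^{[n]}$ be a fresh sample from $p$ conditioned on the cell containing $X$. Then $X^{[n]}$ has law $p$ and converges to $X$ in probability.

With independent resampling on the two sides, $D(X^{[n]};Y^{[n']})$ is a continuous dependence measure of the two cell variables, whose types we tag by $(p,n)$ and $(q,n')$. It is a kernel by Lemma~\ref{lem:force}, whose proof allows any output spaces. The finite case gives feature maps, which we regard as functions of $\bX$ and $\bY$, with
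\[
\E\big\langle\Phi_{p,n}(\bX),\Phi_{q,n'}(\bY)\big\rangle=D(X^{[n]};Y^{[n']})\longrightarrow D(X;Y)\qquad(n,n'\to\infty).
\]
Taking $Y=X$ shows that $(\Phi_{p,n})_n$ is Cauchy in $L^2$. Its limit $\Phi_p$ satisfies \eqref{eq:cont}. This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:info}}

\subsection{Sufficiency}

For $\pi\in\cP_m$, define
\[
\xi_\pi(\bX)=\sum_{(a_B)\in A_p^\pi}\ \prod_{B\in\pi}\Big[p(a_B)\prod_{l\in B}\Big(\frac{\mathbf 1\{X^{(l)}=a_B\}}{p(a_B)}-1\Big)\Big].
\]
Independence of the replicas gives $t_{\pi,\sigma}(X;Y)=\E[\xi_\pi(\bX)\xi_\sigma(\bY)]$. Thus $\sum_{\pi,\sigma}C_m(\pi,\sigma)t_{\pi,\sigma}$ has the form \eqref{eq:cont} when $C_m\succeq0$. Convergent sums of kernels are kernels, so \eqref{eq:series} is a kernel.

\subsection{Necessity}

Let $D$ be an information kernel, and take $D_m$ and $R$ from Proposition~\ref{prop:reg}. That proposition already shows that $R=0$ if and only if $D$ is continuous. We must identify $D_m$. All independent pairs can be obtained from one another by channels, so $D_0$ is a nonnegative constant. Fix $m\ge1$.

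\textbf{Step 1: invariance under splitting.}
Suppose $\varphi:A_{p'}\to A_p$ maps $p'$ to $p$. Given $(X,Y)$, draw $X'$ from $p'$ conditioned on $\varphi(X')=X$. Each of $X,X'$ is obtained from the other by a channel, so $D(X';Y)=D(X;Y)$. This operation commutes with $P\mapsto P_z$. Hence it also preserves $D_m$ and $R$.

Identify $w\in V_p$ with the mean-zero function $f=w/p$. Then $P-p\otimes q$ corresponds to $W-1$. The form $b(f;f')$ in \eqref{eq:b} is unchanged when $f_1,\dots,f_m$ are all composed with $\varphi$, and likewise on the second side.

\textbf{Step 2: rational marginals.}
Let $p$ and $q$ be uniform on $[k]$, where $2^m$ divides $k$. Extend $b$ to all functions by subtracting means. By Step 1, its coefficient tensor on $[k]^m\times[k]^m$ depends only on the pattern of equalities among the left indices and the pattern among the right indices. It is therefore a linear combination of indicators that the left indices are constant on the blocks of a partition $\pi$ and the right indices on those of a partition $\sigma$. On mean-zero functions, partitions with a singleton contribute nothing. So
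\begin{equation}\label{eq:bC}
b(f;f')=\sum_{\pi,\sigma\in\cP_m}C_m(\pi,\sigma)M_\pi(f)M_\sigma(f'),\qquad M_\pi(f)=\prod_{B\in\pi}\E\prod_{l\in B}f_l .
\end{equation}

For $\tau\in\cP_m$, define a tuple $f^\tau$ on $\{\pm1\}^m$ as follows. In each block of $\tau$, all functions but the last are coordinate signs, and the last is their product. Use different coordinates for different blocks. Then $\E\prod_{l\in S}f_l^\tau$ is $1$ if $S$ is a union of blocks of $\tau$, and $0$ otherwise. So
\[
\zeta(\tau,\pi):=M_\pi(f^\tau)=\mathbf 1\{\tau\text{ refines }\pi\}
\]
is an invertible triangular matrix. Pulling these tuples back to $[k]$ gives
\begin{equation}\label{eq:zeta}
\big[b(f^\tau;f^{\tau'})\big]_{\tau,\tau'}=\zeta\,C_m\,\zeta^\top .
\end{equation}
The left side is PSD and, by Step 1, does not depend on $k$. Hence $C_m$ is uniquely determined, PSD and independent of $k$. It is invariant because $b$ is unchanged by permuting both tuples in the same way.

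Any two rational laws are images of such a uniform law, so \eqref{eq:bC} holds for them too. Write $W-1$ as a sum of products of mean-zero functions and use multilinearity. For rational marginals, this gives
\begin{equation}\label{eq:Dm}
D_m=\sum_{\pi,\sigma\in\cP_m}C_m(\pi,\sigma)\,t_{\pi,\sigma}.
\end{equation}

\textbf{Step 3: arbitrary marginals.}
Choose column-stochastic matrices $T_n\to I$ and $S_n\to I$ such that $T_np$ and $S_nq$ are positive and rational. Put $P^n=T_nPS_n^\top$, so that $(P^n)_z=T_nP_zS_n^\top$.

For $0<\theta<1$, let $N_\theta=\theta I+(1-\theta)p\mathbf 1^\top$. For large $n$, the matrix $N_\theta T_n^{-1}$ has positive entries and column sums one, so it is a channel. The same holds on the second side. These two channels map $(P^n)_z$ to $P_{\theta^2z}$. Thus
\[
D(P_{\theta^2z})\le D((P^n)_z)\le D(P_z)
\]
for large $n$. Since $z\mapsto D(P_z)$ is continuous on $[0,1)$, we get $D((P^n)_z)\to D(P_z)$ there.

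Write $P^n=\kappa_n\cdot\lambda_n$, where $U=(X,Y)$, $\kappa_n=T_n\delta_X$ and $\lambda_n=S_n\delta_Y$. Lemma~\ref{lem:force}, Cauchy--Schwarz and data processing give
\[
\sum_m|D_m(P^n)|\le\sqrt{D(\kappa_n\cdot\kappa_n)D(\lambda_n\cdot\lambda_n)}\le\sqrt{D(X;X)D(Y;Y)} .
\]
The series $\sum_mz^mD_m(P^n)$ are therefore uniformly bounded on the unit disc. By Vitali's theorem, $D_m(P^n)\to D_m(P)$. Also $t_{\pi,\sigma}(P^n)\to t_{\pi,\sigma}(P)$, so \eqref{eq:Dm} holds for all marginals.

For uniqueness, evaluate any representation \eqref{eq:series} at $P_z$. Its degree-$m$ term must be $D_m$. For any invariant matrix, PSD or not, polarizing \eqref{eq:Dm} gives \eqref{eq:bC}, and then \eqref{eq:zeta} determines the matrix. The last assertion of Theorem~\ref{thm:info} is proved in Appendix~\ref{app:sharp}.

\section{Practical Implications}

\subsection{Growth of self-information}

Every term of \eqref{eq:series} is a kernel, so each is a lower bound for $D$ on the diagonal. Let $U_k$ be uniform on $k$ symbols.

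\begin{lemma}\label{lem:growth}
Let $D$ be an information kernel.
\begin{enumerate}
\item If $C_m\ne0$, then $D_m(U_k;U_k)$ is a polynomial in $k$ with positive leading coefficient and degree at least $m/2$.
\item If $R\ne0$, there is a variable $X$ with $k\ge2$ values such that $R(X^n;X^n)\ge2^{k^{n-2}}R(X;X)>0$ for all $n\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, $W=k\mathbf 1\{x=y\}$. Expanding \eqref{eq:t} gives
\[
t_{\pi,\sigma}(U_k;U_k)=\sum_{S\subseteq[m]}(-1)^{m-|S|}k^{\nu(S)},
\]
where $\nu(S)$ is the cycle rank of the edge set $S$. The degree is at most $m-|\pi|-|\sigma|+c$, where $c$ is the number of components of the multigraph.

If $\pi=\sigma$, deleting any edge lowers the cycle rank, so the polynomial is monic of degree $m-|\pi|\ge m/2$. If $\pi\ne\sigma$, then $2c<|\pi|+|\sigma|$, so the degree is strictly less than the average of $m-|\pi|$ and $m-|\sigma|$. Since $C_m\succeq0$, only partitions with a positive diagonal entry occur in \eqref{eq:Dm}. The leading term therefore comes from diagonal entries alone.

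For the second part, Cauchy--Schwarz gives an $X$ with $R(X;X)>0$. It is not constant, because $R$ vanishes on connected couplings. Write $X^n=(X_1,\dots,X_n)$. For each of the $2^{k^{n-2}}$ functions $\varphi:A_p^{n-2}\to\{1,2\}$, let $Y_\varphi=X_{\varphi(X_3,\dots,X_n)}$. Each $Y_\varphi$ has the law of $X$.

For $\varphi\ne\varphi'$, the joint law of $(Y_\varphi,Y_{\varphi'})$ is strictly positive, so $R(Y_\varphi;Y_{\varphi'})=0$. Invariance under splitting gives $R(X^n;Y_\varphi)=R(Y_\varphi;Y_\varphi)=R(X;X)$. Bessel's inequality for the kernel $R$ proves the bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chi}]
The second part of Lemma~\ref{lem:growth} gives $R=0$. For $m\ge3$, a nonzero $C_m$ would contribute a polynomial of degree at least $2$. This contradicts the hypothesis for $X=U_2$. Only the terms $m=0$ and $m=2$ remain. An additive measure satisfies the growth hypothesis, and $a+b\chi^2$ is additive only when $a=b=0$.
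\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:renyi}]
Each $\E_{p\otimes q}W^m=\sum_j\binom mj\E_{p\otimes q}(W-1)^j$ is a kernel, and products of kernels are kernels. This proves sufficiency.

Conversely, suppose $K=e^J$ is a kernel. It is an information measure with $K(X^n;X^n)=K(X;X)^n$. By Lemma~\ref{lem:growth}, its remainder vanishes and only finitely many $C_m$ are nonzero. Expanding the factors $W-1$ writes $K$ as a finite linear combination of densities of bipartite multigraphs in $W$ itself.

These densities, and $K$, are multiplicative under independent products of couplings. Distinct characters of a monoid are linearly independent by Dedekind's lemma. So $K$ equals the density in $W$ of a single multigraph.

Deleting a vertex of degree at most one does not change this density, because $W$ has average one in each variable. We may therefore assume that the multigraph is given by some $\pi,\sigma\in\cP_m$. The degree-$m$ term of $K$ is then $t_{\pi,\sigma}$. By uniqueness, $C_m$ is the average of the matrix unit at $(\pi,\sigma)$ over permutations of $[m]$. A nonzero PSD matrix has a nonzero diagonal entry, so $\pi=\sigma$. Hence $K=\prod_{B\in\pi}\E_{p\otimes q}W^{|B|}$.
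\end{proof}

\subsection{Functions of Shannon information}

\begin{proof}[Proof of Corollary~\ref{cor:shannon}]
Apply Proposition~\ref{prop:reg} to $D=\Psi(I)$ with the single type $p$. Let $P$ be the diagonal coupling, let $p_*=\min_xp(x)<1/2$, and put $z_0=-p_*/(1-p_*)\in(-1,0)$. The coupling $P_z$ is strictly positive for $z_0<z<1$. At $z=z_0$ at least one diagonal entry vanishes.

Put $i(z)=I(P_z)$. By homogeneity of the $D_m$,
\[
\Psi(i(z))=F(z):=\sum_mz^mD_m(P),\qquad z_0<z<1,
\]
and $F$ is analytic on the open unit disc. The function $i$ is strictly convex with minimum $i(0)=0$, and it maps $(0,1)$ analytically onto $(0,H(p))$ with positive derivative. So $\Psi$ is real analytic on $(0,H(p))$.

The value $s_0=i(z_0)$ lies in this interval, since under $P_{z_0}$ the variables are dependent and $Y$ does not determine $X$. If $\Psi$ is not constant on the interval, then $\Psi(s)-\Psi(s_0)\sim a(s-s_0)^d$ as $s\to s_0$, for some $a\ne0$ and integer $d\ge1$. The vanishing entries give $i(z_0+\varepsilon)-s_0\sim\beta\,\varepsilon\log\varepsilon$ as $\varepsilon\downarrow0$, with $\beta>0$. Therefore
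\[
F(z_0+\varepsilon)-F(z_0)\sim a(\beta\,\varepsilon\log\varepsilon)^d .
\]
This is impossible for a function analytic at $z_0$. So $\Psi$ is constant on $(0,H(p))$, and $\Psi(0)=F(0)$ has the same value.
\end{proof}

\subsection{Examples for common dependence measures}

\textbf{Measures that fail.}
Corollary~\ref{cor:chi} excludes R\'enyi and Sibson information of every positive order, maximal correlation, and the G\'acs--K\"orner and Wyner common informations. Each is an information measure for which $D(X^n;X^n)=O(n)$, and none is affine in $\chi^2$.

Corollary~\ref{cor:shannon} excludes the normalizations $I/\sqrt{H(X)H(Y)}$ and $I/H(X,Y)$, the coefficient $\sqrt{1-e^{-2I}}$, and $e^{-\lambda\mathrm{VI}}$ for $\lambda>0$, where $\mathrm{VI}=H(X|Y)+H(Y|X)$. If $\psi(\mathrm{VI})$ is a Hilbert space distance, then $e^{-\psi(\mathrm{VI})^2}$ is a kernel, so $\psi$ must be constant on $(0,2H(p)]$. Hou \cite{Hou} proved a related result for powers of the algorithmic information distance. Fair bits are a real exception: for them $I=\sum_{j\ge1}\rho^{2j}/(2j(2j-1))$ in nats, where $\rho$ is the correlation, and this is a kernel.

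\textbf{Measures that succeed.}
Spearman's $\rho$ has the form \eqref{eq:cont} with one replica. Kendall's $\tau$ and HSIC with a bounded base kernel have it with two. The number of events common to $X$ and $Y$ is $2^c$, where $c$ is the number of components of $P$. It is an information kernel with $R\ne0$.

For an example beyond $f$-informations, let $\rho_1,\rho_2,\dots$ be the canonical correlations, that is, the singular values of $W-1$. Put
\[
D^{\beta}=\Big(\sum_i\rho_i^2\Big)^2+\beta\sum_i\rho_i^4,\qquad\beta\ge-1 .
\]
This is nondecreasing in each $\rho_i$, and channels do not increase singular values, so it is an information measure. Its matrix $C_4$ is supported on the three pairings of $[4]$, with diagonal entries $1/3$ and off-diagonal entries $\beta/6$. By Theorem~\ref{thm:info}, $D^\beta$ is a kernel exactly when $\beta\le2$.

For $\beta\ne0$, even the collection of all $f$-informations does not determine $D^\beta$. On $4\times4$ alphabets, compare the uniform couplings on an $8$-cycle and on two disjoint $4$-cycles. They give the same law of $W$, but $\sum_i\rho_i^4$ equals $1/2$ for the first and $1$ for the second.

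\textbf{Outlook and scope.}
By Lemma~\ref{lem:growth}, every nonconstant information kernel is unbounded on the diagonal. Any extension to real variables that keeps data processing must therefore have $D(X;X)=\infty$ for atomless $X$. A kernel that is finite on continuous data has to give up data processing, as rank correlations and HSIC do. We have not characterized which series \eqref{eq:series} satisfy data processing, beyond showing that their initial coefficients are unrestricted when $C_2>0$. On infinite alphabets we have treated only continuous kernels.

\section{Conclusion}

Every dependence measure on finite alphabets that always yields PSD matrices is built from replica features and tests of exact agreement. Under data processing, its continuous part is a series of multigraph densities with PSD coefficients. This identifies $\chi^2$ as the only information kernel of subquadratic growth, up to affine changes. It also shows that no additive information measure other than zero, and no nontrivial function of Shannon information, gives a kernel in general.

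\appendix

\subsection{Proof of Lemma~\ref{lem:bern}}\label{app:bern}

Let $M=\sup\psi$. The function $\psi$ is nonnegative and nondecreasing, and its successive increments in any direction $h\ge0$ are nondecreasing. Hence $0\le\Delta_h\psi(u)\le M/j$ whenever $u\in\Sigma_d$ and $u+jh\in\Sigma_d$. Apply this with $u=t\wedge t'$ and $u+h=t\vee t'$, the coordinatewise minimum and maximum. It shows that $\psi$ is continuous at every $t$ with $|t|<1$.

Let $\xi_1,\xi_2,\dots$ be independent, each equal to the basis vector $e_s$ with probability $t_s$ and to $0$ otherwise. The Bernstein polynomial
\[
B_N(t)=\E\,\psi\Big(\frac{\xi_1+\dots+\xi_N}{N}\Big)=\Big(1+\sum_st_s\Delta_{e_s/N}\Big)^N\psi(0)
\]
has nonnegative coefficients and is at most $M$ on $\Sigma_d$. By the law of large numbers, $B_N(t)\to\psi(t)$ when $|t|<1$.

Its coefficient of $t^\alpha$ is at most $Md^{|\alpha|}$. Pass to a subsequence along which every coefficient converges, to $a_\alpha$ say. If $|t|<1$, the terms of $B_N(t)$ of degree at least $m$ sum to at most $|t|^mM$. So $\psi(t)=\sum_\alpha a_\alpha t^\alpha$ there. For $|t|=1$, let $\theta\uparrow1$ in $\psi(\theta t)\le\psi(t)$.

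\subsection{Information kernels with prescribed initial coefficients}\label{app:sharp}

Let $C_0,\dots,C_M$ be invariant PSD matrices with $C_2>0$, and let $F$ be the corresponding finite series. We add terms of degree greater than $M$ to obtain an information kernel.

Regard each $t_{\pi,\sigma}$ as a polynomial in an arbitrary function $G$ on $A_p\times A_q$, in place of $W-1$. Expectations below are under product measures. Fix an even $N>M$, and put
\[
\phi_1=G^2+G^N,\quad\phi_2=\E[\phi_1\mid x],\quad\phi_3=\E[\phi_1\mid y],\quad\phi_4=\E\phi_1,\qquad\Lambda=\sum_{i=1}^4\E\phi_i^N .
\]

\textbf{The added term is a kernel.}
For $a\in\{2,N\}^N$, let $\pi_a$ be the one-block partition of $[a_1+\dots+a_N]$, and let $\sigma_a$ have blocks of sizes $a_1,\dots,a_N$. Expanding the powers gives
\[
\Lambda=\sum_a\big(t_{\pi_a,\pi_a}+t_{\pi_a,\sigma_a}+t_{\sigma_a,\pi_a}+t_{\sigma_a,\sigma_a}\big).
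\]
Each summand has a PSD coefficient matrix of rank one and degree at least $2N$. Averaging that matrix over permutations makes it invariant without changing the summand. So $F+\lambda\Lambda$ is a continuous kernel with the prescribed initial coefficients for every $\lambda\ge0$.

\textbf{It is convex in $G$ for large $\lambda$.}
Let primes denote derivatives in a direction $\Gamma$. Since $\phi_1''\ge2\Gamma^2$,
\[
\Lambda''\ge2N\sum_{i=1}^4\E[\phi_i^{N-1}\Gamma^2].
\]
For $3\le m\le M$, the derivative $t_{\pi,\sigma}''$ is a sum of terms $\E[\Gamma_e\Gamma_{e'}\prod_{f\ne e,e'}G_f]$, where subscripts denote evaluation on edges. By the arithmetic--geometric mean inequality, each is bounded in absolute value by an average of terms $\E[\Gamma_e^2|G_f|^{m-2}]$.

For every $\varepsilon>0$ there are constants $K,K'$ with $|G|^{m-2}\le\varepsilon+K\phi_1$ and $K\phi_i\le\varepsilon+K'\phi_i^{N-1}$. Moreover, $\E[\Gamma_e^2(\phi_1)_f]=\E[\Gamma^2\phi_i]$, where $i=1,2,3,4$ according as $e$ and $f$ share both endpoints, only the left one, only the right one, or neither.

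The quadratic term of $F$ has second derivative $2C_2\E\Gamma^2$. Choosing $\varepsilon$ small therefore gives
\[
F''\ge C_2\E\Gamma^2-K''\sum_{i=1}^4\E[\phi_i^{N-1}\Gamma^2],
\]
with $K''$ independent of the alphabets and marginals. So one choice of $\lambda$ makes $F+\lambda\Lambda$ convex for all of them.

\textbf{Convexity gives data processing.}
A channel from $X$ to $X'$ is the splitting $X\mapsto(X,X')$ followed by a deterministic map. Splitting preserves every $t_{\pi,\sigma}$. Up to splitting, a deterministic map replaces $G$ by its averages over the fibers of the map.

If $p$ is uniform, this is the average of $G$ over the permutations of $A_p$ that preserve each fiber. These permutations preserve $F+\lambda\Lambda$, so Jensen's inequality shows that its value does not increase. Rational $p$ reduces to the uniform case by splitting. General $p$ follows by continuity in $p$ with $G$ fixed. The same argument applies to $Y$, which completes the proof of Theorem~\ref{thm:info}.

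\end{document}
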